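# Simulation equivalence of interleaved systems: polynomial time without unique decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisimilarity of two communication-free parallel compositions can be checked in polynomial time by decomposing the components into primes. The simulation preorder on such compositions is EXPTIME-complete. We settle the case in between, simulation *equivalence*, together with its complete, ready and nested variants. We first show that none of these semantics has unique prime decomposition. Nevertheless, all of them are decidable in polynomial time whenever no component has a cycle labelled by a single action, although the simulation preorder remains EXPTIME-complete on that class. The algorithm evaluates a complete family of additive invariants, which is found by comparing only two components at a time. If single-action cycles are allowed, all these equivalences are EXPTIME-complete.

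## 1. Introduction

Milner and Moller [17] proved that every finite process is, up to bisimilarity, a parallel composition of primes in exactly one way. Groote and Moller [9] turned decomposition into a verification method. They considered equations

$$p_1\parallel\cdots\parallel p_k\;=\;q_1\parallel\cdots\parallel q_l \tag{$*$}$$

between compositions of finite-state systems that do not communicate. Although the two sides can have exponentially many states, they showed how to check bisimilarity in polynomial time.

Bisimilarity is only one end of van Glabbeek's linear time–branching time spectrum [8]. At the other end, unique decomposition fails for traces and failures [17], and trace equivalence is PSPACE-complete already for one component [12]. Between them lie the simulation semantics, for which the evidence has been discouraging. Kučera and Mayr open their study of these semantics with a question:

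> *Why is deciding simulation preorder (and simulation equivalence) computationally harder than deciding bisimulation equivalence on almost all known classes of processes?* [13]

Muscholl and Walukiewicz [18] then proved that the simulation preorder between the two sides of $(*)$ is EXPTIME-complete, even for $k=1$.

A lower bound for the preorder usually transfers to the equivalence, because $q$ simulates $p$ exactly when $a.p+a.q$ and $a.q$ are equivalent. That argument does not apply to $(*)$, whose sides cannot be placed under a choice. To our knowledge, the complexity of $(*)$ has remained open for all the simulation equivalences of the spectrum. We determine it here.

### 1.1. Overview of results

The results cover plain, complete, ready and $n$-nested simulation. Call a system *action-acyclic* if each of its cycles carries at least two different actions. Every acyclic system has this property, and so does a cyclic system that alternates requests and replies.

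- **Unique decomposition fails.** A single parametric identity refutes it for all these semantics, and for every other parallel congruence of the spectrum coarser than bisimilarity (Theorem 3.3).
- **Cancellation holds.** On action-acyclic systems, a common parallel component can be removed from both sides of an inequality (Theorem 4.3). For complete simulation this requires normedness.
- **Equivalence is polynomial.** For action-acyclic components, $(*)$ is decidable in polynomial time in each of the semantics, even with multiplicities written in binary (Theorem 5.8). This is our main result.
- **The preorder is not.** On the same class the simulation preorder is EXPTIME-complete (Proposition 6.1). Thus the equivalence is unconditionally easier than its preorder.
- **The hypothesis is needed.** For arbitrary finite-state components, $(*)$ is EXPTIME-complete in each of the semantics (Theorem 6.4).

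### 1.2. Some related work

When components synchronize, every relation between bisimilarity and trace inclusion is EXPTIME-hard, as Sawa and Jančar [19] showed, extending [14]. Without synchronization, the closest results are [9] and [18]. For the equivalences considered here, the only earlier upper bound we know is the exponential one obtained by building both products.

Unique decomposition has been developed mainly for variants of bisimilarity [15, 16]. Cancellation laws for bisimilarities appear in [2, 17], and our proof of cancellation follows their pattern of playing the moves of the common component. Davies [5] proves order cancellation for the Left dead ends of misère game theory, which are essentially finite one-action trees under complete simulation.

We borrow three further ideas. Constrained simulations [6, 7] let us treat the different semantics in one proof. The effect of a transition, in Section 5, is the analogue of the incentive of a move in Conway's games [4]. Our invariants are relatives of the distances to disabling that Jančar [11] introduced for bisimilarity. His distances measure shortest runs, which simulation equivalence does not preserve. Ours measure runs that follow a priority order derived from the preorder.

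### 1.3. Paper structure

Section 2 fixes the notation. Section 3 refutes unique decomposition, and Section 4 proves cancellation. Section 5 constructs the invariants and the algorithm. Section 6 contains the lower bounds, and Section 7 concludes.

## 2. Preliminaries

A *system* $\mathcal A=(Q,\mathit{Act},\to)$ is a finite labelled transition system. We write $I(p)$ for the set of actions enabled in $p$. A state is *dead* if $I(p)=\emptyset$, and *normed* if it can reach a dead state. A system is normed if all its states are.

**Definition 2.1.** A *configuration* of $\mathcal A$ is a finite multiset of states, written $p_1\parallel\cdots\parallel p_k$ or as a commutative product $p_1\cdots p_k$. Its factors are called *tokens*. Its transitions are $pw\xrightarrow{a}p'w$, for $p\xrightarrow{a}p'$ in $\mathcal A$. The system is *action-acyclic* if, for each action $a$, the graph $(Q,\xrightarrow{a})$ has no cycle.

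After taking the disjoint union of the components, an instance of $(*)$ is a system together with two configurations.

**Definition 2.2** ([6, 7]). A relation $R$ is a *simulation* if $p\,R\,q$ and $p\xrightarrow{a}p'$ imply $q\xrightarrow{a}q'$ for some $q'$ with $p'\,R\,q'$. For a preorder $N$, called the *constraint*, $\sqsubseteq_N$ is the largest simulation contained in $N$. Its kernel is $\equiv_N$.

We use the following instances.

- Plain simulation $\sqsubseteq_S$ has the universal constraint $U$.
- Complete simulation $\sqsubseteq_{CS}$ has the constraint $C$: both processes are dead or neither is.
- Ready simulation $\sqsubseteq_{RS}$ has the constraint $I$: the same actions are enabled.
- Nested simulation [10] is given by ${\sqsubseteq_{1S}}={\sqsubseteq_S}$ and by taking $\sqsupseteq_{nS}$ as the constraint for $\sqsubseteq_{(n+1)S}$.

Throughout, $Z$ ranges over $CS$, $RS$ and $nS$ for $n\ge1$. We use these standard facts freely. The relation $\sqsubseteq_N$ is a preorder, and $p\sqsubseteq_Nq$ holds exactly when $p\,N\,q$ and every move of $p$ is matched by $q$ into $\sqsubseteq_N$. Moreover,

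$${\sqsubseteq_{(n+1)S}}\subseteq{\equiv_{nS}},\qquad {\sqsubseteq_{2S}}\subseteq{\sqsubseteq_{RS}}\subseteq{\sqsubseteq_{CS}}\subseteq{\sqsubseteq_S}.$$

A relation $R$ is *compatible* if $u\,R\,v$ implies $uw\,R\,vw$, and *cancellative* if the converse holds. If $N$ is compatible then so is $\sqsubseteq_N$, because $\{(uw,vw):u\sqsubseteq_Nv\}$ is a simulation contained in $N$. Hence every $\sqsubseteq_Z$ is compatible.

## 3. Unique decomposition below bisimilarity

In this section, processes are finite terms built from $\mathbf 0$, prefixing, $+$ and interleaving $\parallel$, taken up to bisimilarity. We assume two distinct actions $a,b$, and abbreviate $a.\mathbf 0$ to $a$. The left merge is

$$p\mathbin{\lfloor\!\lfloor}q=\sum_{p\xrightarrow{c}p'}c.(p'\parallel q).$$

Let $\equiv$ be a congruence for $\parallel$. A process $p\not\equiv\mathbf 0$ is *prime* if $p\equiv u\parallel v$ implies $u\equiv\mathbf 0$ or $v\equiv\mathbf 0$. *Unique decomposition* means that every process is equivalent to a composition of primes, unique up to order and $\equiv$. It implies that a prime dividing $p_1\parallel p_2$ divides $p_1$ or $p_2$.

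### 3.1. An identity for constrained simulations

The constraints $U$, $C$ and $I$ are preserved by $+$, $\parallel$ and $\lfloor\!\lfloor$. This property passes from $N$ to $\sqsubseteq_N$ by matching moves, so the constraints $\sqsupseteq_{nS}$ have it too.

**Proposition 3.1.** *Let $N$ be one of these constraints, and suppose $t_1\,N\,t_2$ and $t_2\,N\,t_1$. Put*

$$s=t_1+t_2,\qquad p_i=t_i\mathbin{\lfloor\!\lfloor}s,\qquad r=t_1\mathbin{\lfloor\!\lfloor}p_2+t_2\mathbin{\lfloor\!\lfloor}p_1 .$$

*Then $p_1\parallel p_2\equiv_N s\parallel r$.*

*Proof.* Write $t^k$ for the composition of $k$ copies of $t_1$. For $k\ge1$, the process $t_1\mathbin{\lfloor\!\lfloor}t^k$ is bisimilar to $t^{k+1}$. Modulo the kernel of $N$, therefore, $t_i$ and $s$ equal $t^1$, each $p_i$ equals $t^2$, and $r$ equals $t^3$. So the constraint holds in the comparisons below, and we only have to match moves.

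Inclusion of the sets of moves gives $t_i\sqsubseteq_Ns$ and $p_i\sqsubseteq_Nt_i\parallel s$.

Next, $r\sqsubseteq_Nt_1\parallel p_2$. A move of $r$ to $t_1'\parallel p_2$ is matched exactly. A move to $t_2'\parallel p_1$ is matched by the move to $t_1\parallel t_2'\parallel s$, since $p_1\sqsubseteq_Nt_1\parallel s$. Symmetrically, $r\sqsubseteq_Nt_2\parallel p_1$.

The moves of $p_1\parallel p_2$ lead to the processes $t_i'\parallel s\parallel p_{3-i}$. They coincide with the moves of $s\parallel r$ made by $r$. Every other move of $s\parallel r$ leads to some $t_i'\parallel r$, and it is matched because

$$t_i'\parallel r\;\sqsubseteq_N\;t_i'\parallel t_i\parallel p_{3-i}\;\sqsubseteq_N\;t_i'\parallel s\parallel p_{3-i}.\qquad\square$$

**Example 3.2.** For $N=C$, $t_1=a$ and $t_2=b$ we obtain

$$a.(a+b)\parallel b.(a+b)\;\equiv_{CS}\;(a+b)\parallel\big(a.b.(a+b)+b.a.(a+b)\big).$$

### 3.2. The whole spectrum

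For the finer semantics we use the usual way of climbing the nested hierarchy [10, 1]. It rests on the law

$$x\sqsubseteq_{kS}y\quad\Longrightarrow\quad c.x+c.y\equiv_{kS}c.y. \tag{1}$$

This follows by induction on $k$: moves are matched in both directions, and the constraint is the case $k-1$.

For each $n\ge2$ we define processes $x_1,x_2,y$ and modal formulas $\varphi_1,\varphi_2$, all over the single action $b$, with two properties:

- $x_i\sqsubseteq_{(n-1)S}y$;
- $\varphi_i$ holds in $x_i$, but in neither $x_{3-i}$ nor $y$.

For $n=2$ take

$$x_1=\mathbf 0,\quad x_2=b,\quad y=b.b,\quad \varphi_1=\neg\langle b\rangle\top,\quad \varphi_2=\langle b\rangle\neg\langle b\rangle\top .$$

To pass from $n$ to $n+1$ take

$$\hat x_i=b.x_{3-i}+b.y,\qquad \hat y=b.x_1+b.x_2+b.y,\qquad \hat\varphi_i=\neg\langle b\rangle\varphi_i .$$

By (1), $\hat x_i\equiv_{(n-1)S}b.y\equiv_{(n-1)S}\hat y$. Every move of $\hat x_i$ is a move of $\hat y$, so $\hat x_i\sqsubseteq_{nS}\hat y$. The second property is immediate.

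**Theorem 3.3.** *Let $\equiv$ be a congruence for $\parallel$ contained in trace equivalence. Unique decomposition fails for $\equiv$ in each of the following cases.*

1. *It contains $\equiv_{CS}$.*
2. *For some $n\ge2$, it contains $\equiv_{nS}$ and preserves the formulas $\langle a\rangle\varphi_1$ and $\langle a\rangle\varphi_2$ of level $n$.*

*Proof.* It suffices to give an instance of Proposition 3.1 in which $s$ is prime and divides neither $p_1$ nor $p_2$.

(1) Use Example 3.2. The process $s=a+b$ has no trace of length two, so it is prime. Every multiple of $s$ enables both $a$ and $b$, whereas $p_1$ and $p_2$ do not.

(2) Take $t_i=a.x_i+a.y$. By (1), $t_1\equiv_{(n-1)S}t_2$, so $p_1\parallel p_2\equiv_{nS}s\parallel r$. If $s\equiv u\parallel v$ with neither factor dead, both factors enable $a$. Then $s$ would have the trace $aa$, which it does not. So $s$ is prime.

Suppose $p_1\equiv s\parallel z$. Neither $s$ nor $z$ enables $b$, so composing with either of them does not affect a formula over $b$. Hence $s\parallel z$ satisfies $\langle a\rangle\varphi_2$, through its move to $x_2\parallel z$. But the $a$-derivatives of $p_1$ are $x_1\parallel s$ and $y\parallel s$, and neither satisfies $\varphi_2$. This is a contradiction. The case of $p_2$ is symmetric. $\square$

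The first case covers traces, completed traces, simulation and complete simulation. For $n=2$, the two formulas express the failures $(a,\{b\})$ and $(ab,\{b\})$, so the second case covers every congruence between 2-nested simulation and singleton failures. Larger values of $n$ cover the remaining nested simulations.

## 4. Cancellation

In this section and the next, $\mathcal A$ is action-acyclic. An *$a$-run* is a sequence of $a$-transitions. Every $a$-run from a configuration is finite.

**Definition 4.1.** A constraint on configurations is *admissible* if it has the form $N=J\cap M$, where

- $M$ is a compatible and cancellative preorder, and
- $J\in\{U,C,I\}$, with $J=C$ allowed only if $\mathcal A$ is normed.

The relations $C$ and $I$ are not cancellative in general. They can, however, be recovered from a simulation.

**Lemma 4.2.** *If $N$ is admissible and $uw\sqsubseteq_Nvw$, then $u\,N\,v$.*

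*Proof.* We have $u\,M\,v$ because $M$ is cancellative. To deal with $J$, let

- $\ell_a(u)$ be the length of a longest $a$-run from $u$;
- $\mu_a(u)$ be the length of a shortest $a$-run from $u$ to a configuration that does not enable $a$;
- $\nu(u)$, if $\mathcal A$ is normed, be the length of a shortest run from $u$ to a dead configuration.

These quantities are finite and additive over tokens.

Simulating a longest $a$-run gives $\ell_a(uw)\le\ell_a(vw)$, and so $\ell_a(u)\le\ell_a(v)$. Thus $I(u)\subseteq I(v)$.

If $J=I$, simulating a run that witnesses $\mu_a(uw)$ gives $\mu_a(vw)\le\mu_a(uw)$, and so $\mu_a(v)\le\mu_a(u)$. Thus $a\notin I(u)$ implies $a\notin I(v)$.

If $J=C$, the same argument gives $\nu(v)\le\nu(u)$. Thus $v$ is dead whenever $u$ is. $\square$

**Theorem 4.3.** *If $N$ is admissible, then $\sqsubseteq_N$ is cancellative.*

*Proof.* Let $R=\{(u,v): uw\sqsubseteq_Nvw\text{ for some }w\}$. By Lemma 4.2, $R\subseteq N$. We show that $R$ is a simulation.

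Let $uw_0\sqsubseteq_Nvw_0$ and $u\xrightarrow{a}u'$. Suppose that no $a$-derivative $v'$ of $v$ satisfies $u'\,R\,v'$. Then the move to $u'w_0$ must be answered inside $w_0$, so

$$u'w_0\sqsubseteq_Nvw_1\quad\text{for some } w_0\xrightarrow{a}w_1 .$$

Assume inductively that $u'w_i\sqsubseteq_Nvw_{i+1}$ and $w_i\xrightarrow{a}w_{i+1}$. Consider the move $u'w_i\xrightarrow{a}u'w_{i+1}$. An answer of the form $v'w_{i+1}$ would give $u'\,R\,v'$. So the answer is $vw_{i+2}$ for some $w_{i+1}\xrightarrow{a}w_{i+2}$. This produces an infinite $a$-run from $w_0$, which is impossible. $\square$

**Corollary 4.4.** *The constraints defining $\sqsubseteq_{RS}$ and every $\sqsubseteq_{nS}$ are admissible, and these preorders are cancellative. The same holds for $\sqsubseteq_{CS}$ if $\mathcal A$ is normed.*

*Proof.* For $S$, $CS$ and $RS$ take $M=U$. For $(n+1)S$ take $J=U$ and $M={\sqsupseteq_{nS}}$, and use induction on $n$. $\square$

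In particular, finite processes satisfy cancellation in all these semantics, although they lack unique decomposition.

## 5. A complete family of additive invariants

Fix an admissible constraint $N=J\cap M$, and write $\sqsubseteq$ and $\equiv$ for $\sqsubseteq_N$ and $\equiv_N$. Cancellation lets us compare two transitions independently of the configuration in which they fire. We use this comparison to choose transitions greedily, and then count the steps taken.

### 5.1. Comparing transitions

Regard configurations as elements of the free abelian group on $Q$, written multiplicatively, and put

$$K=\{v/u: u\sqsubseteq v\}.$$

Compatibility and transitivity make $K$ closed under products. Moreover, for all configurations $u,v$,

$$u\sqsubseteq v\iff v/u\in K. \tag{2}$$

Indeed, if $v/u=v_1/u_1$ with $u_1\sqsubseteq v_1$, then $uu_1\sqsubseteq uv_1=vu_1$, and Theorem 4.3 gives $u\sqsubseteq v$.

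**Definition 5.1.** The *effect* of a transition $\theta=(p,a,p')$ of $\mathcal A$ is $\Delta\theta=p'/p$. For a transition $\eta=(q,a,q')$ with the same action, write $\theta\preceq\eta$ if $\Delta\eta/\Delta\theta\in K$. By (2),

$$\theta\preceq\eta\iff p'q\sqsubseteq pq'. \tag{3}$$

This is a preorder on the $a$-transitions. Its equivalence classes, the *$a$-classes*, are partially ordered by $\preceq$. We write $E_a(u)$ for the set of classes of the $a$-transitions enabled in $u$, and $\mathrm{Max}_a(u)$ for the set of maximal elements of $E_a(u)$.

Firing $\theta$ in $u$ leads to $u\,\Delta\theta$. Note that (3) involves only configurations with two tokens.

**Lemma 5.2.**

1. *If $\theta\preceq\eta$ are both enabled in $u$, then $u\,\Delta\theta\sqsubseteq u\,\Delta\eta$.*
2. *If $u\equiv v$, then $\mathrm{Max}_a(u)=\mathrm{Max}_a(v)$.*
3. *Let $\approx$ be a compatible and cancellative equivalence containing $\equiv$. Let $\theta$ and $\eta$ lie in the same class and be enabled in $u$ and $v$, respectively. If $u\approx v$, then $u\,\Delta\theta\approx v\,\Delta\eta$.*

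*Proof.* Part 1 is immediate from (2).

For part 2, an $a$-transition $\theta$ enabled in $u$ is matched by some $\eta$ enabled in $v$. Thus $(v/u)(\Delta\eta/\Delta\theta)\in K$. Multiplying by $u/v\in K$ gives $\theta\preceq\eta$. So each element of $E_a(u)$ lies below an element of $E_a(v)$, and conversely. The two sets therefore have the same maximal elements.

For part 3, in the notation of Definition 5.1 we have $p'q\equiv pq'$. Hence

$$(u\,\Delta\theta)\,pq=u\,p'q\;\approx\;v\,pq'=(v\,\Delta\eta)\,pq,$$

and we cancel $pq$. $\square$

### 5.2. Greedy runs

For each action $a$, choose a linear extension of $\preceq$ on the $a$-classes, and order the transitions within each class arbitrarily. This gives a linear order on the $a$-transitions, which we call their *priority*.

**Definition 5.3.** Let $X$ be a set of $a$-classes that is upward closed for $\preceq$. The *greedy $X$-run* from $u$ repeatedly fires the transition of highest priority among the enabled transitions whose class is in $X$. It stops when there is no such transition. Its length is $d_X(u)$.

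A greedy run is an $a$-run, so it is finite. For a single state $p$ we have $d_X(p)<|Q|$.

**Proposition 5.4.** *For every upward closed $X$:*

1. *$d_X(p_1\cdots p_k)=d_X(p_1)+\cdots+d_X(p_k)$;*
2. *if $u\equiv v$, then $d_X(u)=d_X(v)$.*

*Proof.* For part 1, suppose the greedy run moves a token at $p$. All transitions leaving $p$ are enabled, so the one fired has highest priority among those leaving $p$ with class in $X$. Each token therefore follows its own greedy run. The whole run stops exactly when all these individual runs have stopped.

For part 2, we use induction on $d_X(u)$. As $X$ is upward closed, it meets $E_a(u)$ if and only if it meets $\mathrm{Max}_a(u)$. By Lemma 5.2(2), $d_X(u)=0$ if and only if $d_X(v)=0$.

Otherwise, consider the class fired first from $u$. It is maximal in $E_a(u)$, since a strictly larger enabled class would also lie in $X$ and have higher priority. It is therefore the class of highest priority in $X\cap\mathrm{Max}_a(u)$. The same description applies to $v$, so both runs begin with transitions of the same class. By Lemma 5.2(3) they reach equivalent configurations, and the induction hypothesis applies. $\square$

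There may be exponentially many upward closed sets, but we need only a few. Let $\mathcal X$ consist of the sets

$$X_\rho=\{\sigma:\rho\preceq\sigma\}\qquad\text{and}\qquad X_\rho^{+}=X_\rho\setminus\{\rho\},$$

where $\rho$ ranges over the classes of all actions. Thus $\mathcal X$ has at most two members per transition of $\mathcal A$.

**Theorem 5.5.** *For all configurations $u$ and $v$, we have $u\equiv v$ if and only if*

$$u\,M\,v,\qquad v\,M\,u,\qquad\text{and}\qquad d_X(u)=d_X(v)\ \text{ for all }X\in\mathcal X .$$

*Proof.* Write $u\approx v$ for the displayed condition. By Proposition 5.4 and the assumptions on $M$, the relation $\approx$ is a compatible and cancellative equivalence containing $\equiv$. It remains to prove ${\approx}\subseteq{\sqsubseteq}$.

For a set $X$ of $a$-classes, $d_X(u)>0$ exactly when $X$ meets $E_a(u)$. Hence, for each $a$-class $\rho$,

$$\rho\in\mathrm{Max}_a(u)\iff d_{X_\rho}(u)>0\ \text{ and }\ d_{X_\rho^+}(u)=0 .$$

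So $u\approx v$ implies $\mathrm{Max}_a(u)=\mathrm{Max}_a(v)$ for every $a$. In particular it implies $I(u)=I(v)$, and therefore $u\,N\,v$.

Now let

$$R=\{(w,v): w\sqsubseteq u\approx v\text{ for some }u\}.$$

It contains $\approx$, and it is contained in $N$ by transitivity. We check that it is a simulation.

Let $w\sqsubseteq u\approx v$ and $w\xrightarrow{a}w'$. Then $w'\sqsubseteq u\,\Delta\theta$ for some $a$-transition $\theta$ enabled in $u$. By Lemma 5.2(1), we may take the class of $\theta$ to lie in $\mathrm{Max}_a(u)$. This class also lies in $\mathrm{Max}_a(v)$, so it contains a transition $\eta$ enabled in $v$. Lemma 5.2(3) gives

$$w'\sqsubseteq u\,\Delta\theta\approx v\,\Delta\eta .$$

Thus $R$ is a simulation contained in $N$, and ${\approx}\subseteq R\subseteq{\sqsubseteq}$. $\square$

**Example 5.6.** Consider the states $s=a+b$, $p_1=a.s$, $p_2=b.s$ and $r=a.p_2+b.p_1$ of Example 3.2 under plain simulation. The transitions $p_1\xrightarrow{a}s$ and $r\xrightarrow{a}p_2$ form one class, which lies strictly above the class of $s\xrightarrow{a}\mathbf 0$. The action $b$ is symmetric. The nonzero invariants are:

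| $X$ | $s$ | $p_1$ | $p_2$ | $r$ |
|---|---|---|---|---|
| upper $a$-class | 0 | 1 | 0 | 1 |
| both $a$-classes | 1 | 2 | 0 | 1 |
| upper $b$-class | 0 | 0 | 1 | 1 |
| both $b$-classes | 1 | 0 | 2 | 1 |

The integer kernel of this matrix is generated by $(-1,1,1,-1)$. So every equivalence between compositions of these four states follows from $p_1p_2\equiv_S sr$.

### 5.3. The algorithm

Complete simulation needs one more step, since $C$ is admissible only for normed systems. Let $\mathcal A^\circ$ be the restriction of $\mathcal A$ to its normed states. It is normed and action-acyclic, and it has the same dead states as $\mathcal A$. Its configurations are exactly the normed configurations of $\mathcal A$.

On $\mathcal A^\circ$ take the constraint $C\cap{\sqsubseteq_S}$, where $\sqsubseteq_S$ is still computed in $\mathcal A$. This constraint is admissible by Corollary 4.4. Write $\sqsubseteq^\circ$ for the resulting preorder.

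**Lemma 5.7.**

1. *If $u$ is not normed, then $u\sqsubseteq_{CS}v$ if and only if $u\sqsubseteq_Sv$.*
2. *If $u$ is normed, then $u\sqsubseteq_{CS}v$ if and only if $v$ is normed and $u\sqsubseteq^\circ v$.*

*Proof.* Let $R$ consist of the pairs $u\sqsubseteq_Sv$ with $u$ not normed. Neither member of such a pair is dead, and no derivative of $u$ is normed. So $R$ is a simulation contained in $C$, which proves part 1.

A complete simulation matches a run to a dead configuration by another such run. It therefore relates normed configurations only to normed ones. Hence the restriction of $\sqsubseteq_{CS}$ to normed configurations is a simulation of $\mathcal A^\circ$ contained in $C\cap{\sqsubseteq_S}$.

Conversely, ${\sqsubseteq^\circ}\cup R$ is a simulation of $\mathcal A$ contained in $C$. From a pair in $\sqsubseteq^\circ$, a move to a normed configuration is matched within $\mathcal A^\circ$. Any other move is matched into $R$, using $\sqsubseteq_S$. $\square$

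**Theorem 5.8.** *For each $Z$, it is decidable in polynomial time whether two configurations of a given action-acyclic system are related by $\equiv_Z$. The multiplicities of the tokens may be written in binary.*

*Proof.* The two-token configurations are closed under transitions and form a system with $O(|Q|^2)$ states. Once a constraint $N$ is known on this system, $\sqsubseteq_N$ is computed on it in polynomial time by the usual greatest fixed point iteration.

By (3), this gives $\preceq$, and hence the classes, a priority order and the family $\mathcal X$. Each value $d_X(p)$ is found by following a run of fewer than $|Q|$ steps. By Proposition 5.4(1), $d_X(u)$ is the sum of these values weighted by the multiplicities in $u$.

For $S$ and $RS$ we have $M=U$, so by Theorem 5.5 it suffices to compare these sums.

For $nS$, compute $\sqsubseteq_{1S},\dots,\sqsubseteq_{nS}$ successively on the two-token system. By Theorem 5.5 and induction, $u\equiv_{nS}v$ holds exactly when the invariants of all $n$ levels agree.

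For $CS$, use Lemma 5.7. If exactly one configuration is normed, the answer is negative. If neither is, test $\equiv_S$. If both are, test $\equiv_S$ and compare the invariants of $\sqsubseteq^\circ$ in $\mathcal A^\circ$. $\square$

## 6. The limits of the polynomial bound

Every preorder $\sqsubseteq_Z$ is decidable in exponential time on explicitly listed compositions, by constructing the products. We give matching lower bounds in two situations.

### 6.1. The preorder

**Proposition 6.1.** *Deciding $u\sqsubseteq_Sv$ is EXPTIME-complete for action-acyclic systems.*

*Proof.* Muscholl and Walukiewicz [18] prove that it is EXPTIME-complete to decide $p\sqsubseteq_Sq_1\parallel\cdots\parallel q_l$, given deterministic finite automata with initial states $p,q_1,\dots,q_l$.

Replace each transition $q\xrightarrow{a}q'$ by a path labelled $a\,\sharp$ through a new state, where $\sharp$ is a fresh action. The resulting system is action-acyclic. After the left side performs $a$, its only move is $\sharp$. On the right, only the token that answered $a$ can answer $\sharp$. So two rounds of the new simulation game amount to one round of the old game, and the answer is unchanged. $\square$

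### 6.2. Single-action cycles

A *memory game* has $k$ Boolean cells and a finite set of nodes. Each node $g$ is of one of three kinds:

- a choice of Attacker, with successors $g_0,g_1$;
- a choice of Defender, with successors $g_0,g_1$;
- an instruction $\lambda(g)\in\Gamma=\{\mathit{set}_{ij},\mathit{test}_{ij}:1\le i\le k,\ j\in\{0,1\}\}$, with one successor $g^+$.

A position is a pair $(g,m)$ with $m\in\{0,1\}^k$. The instruction $\mathit{set}_{ij}$ assigns $j$ to cell $i$. The instruction $\mathit{test}_{ij}$ does nothing if $m_i=j$. Otherwise it fails and Attacker wins. Defender wins all infinite plays, and a position is *safe* if Defender wins from it.

Deciding the winner is EXPTIME-hard, by the following encoding of an alternating linear-space machine [3]. The cells hold the tape, and the nodes hold the control state and head position. To read a bit, Defender announces its value and a test checks it. Attacker makes the existential choices and Defender the universal ones. Acceptance leads to $\mathit{set}_{10}$ followed by $\mathit{test}_{11}$, and rejection leads to a harmless loop. Attacker then wins exactly when the machine accepts. The game starts at a node $\iota$ by writing every cell, so the winner does not depend on the initial memory.

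We now translate a game into a system. Cell $i$ has states $c_{i0},c_{i1}$ and transitions

$$c_{ij'}\xrightarrow{\mathit{set}_{ij}}c_{ij},\qquad c_{ij}\xrightarrow{\mathit{test}_{ij}}c_{ij}\qquad(j,j'\in\{0,1\}).$$

Put $c(m)=c_{1m_1}\parallel\cdots\parallel c_{km_k}$ and $\Sigma=\Gamma\cup\{e,f_0,f_1\}$. The control consists of $x$-states, $y$-states and two states $\top,\bot$. Its *proper* transitions are the following, for $j\in\{0,1\}$.

| node $g$ | $x$-states | $y$-states |
|---|---|---|
| Attacker | $x_g\xrightarrow{f_j}x_{g_j}$ | $y_g\xrightarrow{f_j}y_{g_j}$ |
| Defender | $x_g\xrightarrow{e}x'_g\xrightarrow{f_j}x_{g_j}$ | $y_g\xrightarrow{e}y_g^j\xrightarrow{f_j}y_{g_j}$ and $y_g^j\xrightarrow{f_{1-j}}\top$ |
| instruction | $x_g\xrightarrow{\lambda(g)}x'_g\xrightarrow{e}x_{g^+}$ | $y_g\xrightarrow{e}y_{g^+}$ |

There are two further kinds of transitions.

- *Loops.* The state $\top$ has a self-loop for every action of $\Sigma$. The state $\bot$ and all $y$-states have one for every action of $\Gamma$, except that $y_g$ has none for $\lambda(g)$ when $g$ is an instruction.
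- *Escapes.* Every $x$-state, every $y$-state and $\top$ have a transition to $\bot$ for every action of $\Sigma$.

The loops allow the simulating side to ignore the other side's copy of the memory.

**Lemma 6.2.** *Let $m'$ be any memory. If $(g,m)$ is safe, then $x_g\parallel c(m')\sqsubseteq_{RS}y_g\parallel c(m)$. Otherwise, $x_g\parallel c(m')\not\sqsubseteq_Sy_g\parallel c(m)$.*

*Proof.* For the first claim, relate $x\parallel c(m')$ to $y\parallel c(m)$, for arbitrary $m'$, in the following cases.

1. $(x,y)=(x_g,y_g)$ and $(g,m)$ is safe.
2. $(x,y)=(x'_g,y_g^j)$, $g$ belongs to Defender, and $(g_j,m)$ is safe.
3. $(x,y)=(x'_g,y_g)$, $g$ is an instruction that succeeds on $m$ without changing it, and $(g^+,m)$ is safe.
4. $x$ is an $x$-state and $y=\top$.
5. $x=y=\bot$.

Both sides enable exactly $\Sigma$ in cases 1–4, and exactly $\Gamma$ in case 5. An escape is answered by an escape, which leads to case 5. All other moves in cases 4 and 5 are answered by loops.

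Consider a move of a left cell in cases 1–3. It is answered by a loop of $y$, unless $g$ is an instruction and the action is $\lambda(g)$. In that event the corresponding right cell executes the instruction, which succeeds because $(g,m)$ is safe. Repeating a successful instruction succeeds and changes nothing, so the new pair falls under the same case.

It remains to match the proper moves of $x$.

- At a node of Attacker, $f_j$ is copied, and case 1 is preserved.
- At a node of Defender, $e$ is answered by choosing $y_g^j$ with $(g_j,m)$ safe, which gives case 2. Then $f_j$ leads to case 1, and $f_{1-j}$ to case 4.
- At an instruction, $\lambda(g)$ is executed by the right cell, which gives case 3. Then $e$ leads to case 1.

So the relation is a ready simulation.

For the second claim, we use induction on the number of steps in which Attacker can force a win. The left side follows the winning strategy with proper moves of its $x$-state. An answer by an escape fails, because every $x$-state enables $e$ and $\bot\parallel c(m)$ does not. We may therefore disregard such answers.

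At a node of Attacker, the winning move $f_j$ forces the answer $y_{g_j}$. At a node of Defender, $e$ forces some $y_g^j$, after which $f_j$ forces $y_{g_j}$. At an instruction, $\lambda(g)$ can only be answered by the appropriate cell. If the instruction fails, there is no answer. Otherwise the cell executes it, and $e$ then forces $y_{g^+}$. In each case where play continues, the induction hypothesis applies. $\square$

We now turn this inequality into an equivalence. Write $p\trianglelefteq_Zq$ if $p\parallel c(m)\sqsubseteq_Zq\parallel c(m)$ for every $m$, and write $\bowtie_Z$ for the kernel of $\trianglelefteq_Z$. Let $h$ be a fresh action.

**Lemma 6.3.** *If $p\trianglelefteq_Zq$, then $h.p+h.q\bowtie_Zh.q$.*

*Proof.* Take the pairs $\big((h.p+h.q)\parallel c(m),\;h.q\parallel c(m)\big)$, their inverses, and all of $\sqsubseteq_Z$. This relation is a simulation. Cell moves and the move to $q$ are copied, and the move to $p$ is answered by the move to $q$.

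The new pairs enable the same actions, which gives the constraint for $S$, $CS$ and $RS$. For $(n+1)S$, the constraint follows from the statement for $nS$. $\square$

**Theorem 6.4.** *For each $Z$, deciding $(*)$ modulo $\equiv_Z$ for arbitrary finite-state components is EXPTIME-complete.*

*Proof.* Given a memory game, add the states

$$A_1=h.x_\iota+h.y_\iota,\quad B_1=h.y_\iota,\qquad A_{n+1}=h.B_n+h.A_n,\quad B_{n+1}=h.A_n .$$

Suppose Defender wins. Lemmas 6.2 and 6.3 give $A_1\bowtie_{RS}B_1$, and hence the same for $CS$ and $S$. Assume inductively that $A_n\bowtie_{nS}B_n$. Every transition of $B_n$ is also one of $A_n$. So the pairs $(B_n\parallel c(m),A_n\parallel c(m))$, together with the identity, form a simulation contained in $\sqsupseteq_{nS}$. Thus $B_n\trianglelefteq_{(n+1)S}A_n$, and Lemma 6.3 gives $A_{n+1}\bowtie_{(n+1)S}B_{n+1}$.

Conversely, fix $c=c(m)$. No cell can perform $h$, so

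$$A_{n+1}\parallel c\sqsubseteq_{(n+1)S}B_{n+1}\parallel c\;\Longrightarrow\;B_n\parallel c\sqsubseteq_{(n+1)S}A_n\parallel c\;\Longrightarrow\;A_n\parallel c\sqsubseteq_{nS}B_n\parallel c .$$

Likewise, $A_1\parallel c\sqsubseteq_SB_1\parallel c$ implies $x_\iota\parallel c\sqsubseteq_Sy_\iota\parallel c$. By Lemma 6.2, Defender then wins.

Therefore Defender wins if and only if $A_n\parallel c\equiv_{nS}B_n\parallel c$. For $CS$ and $RS$, the same holds with the pair $A_1\parallel c$ and $B_1\parallel c$. The construction takes polynomial time. $\square$

## 7. Conclusions and some future work

Efficient comparison of interleaved systems does not depend on unique decomposition. For the simulation semantics, cancellation and the finiteness of single-action runs suffice. Cancellation makes the comparison of transitions local, and the lengths of greedy runs then determine equivalence. When single-action cycles are admitted, one component can absorb the moves of the others, and equivalence becomes as hard as the preorder.

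Several questions remain. Proposition 6.1 concerns only plain simulation, and we have not determined the complexity of the ready and nested preorders on action-acyclic systems. The reduction of Theorem 6.4 uses an alphabet that grows with the input. Finally, our method does not extend as it stands to CCS communication, where cancellation fails even for finite processes. The processes $(a\mid\bar a)\mid\bar a$ and $(a.\bar a+\bar a.a)\mid\bar a$ are simulation equivalent, yet $a\mid\bar a$ can perform $\tau$ and $a.\bar a+\bar a.a$ cannot.
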